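\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Nz}{\mathcal N_{\mathrm{Zar}}}
\newcommand{\eps}{\varepsilon}

\title{One entire curve generating all Nevanlinna currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huynh and Xie found an entire curve with infinitely many different Ahlfors and
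Nevanlinna currents. Xie then conjectured that on a compact Oka manifold the
concentric discs of a single entire curve generate all such currents. Chen,
Forn\ae ss and Xie proved this for Ahlfors currents. We treat Nevanlinna
currents. We prove the conjecture for all compact homogeneous manifolds,
including projective spaces and tori. On projective Oka manifolds it can fail,
and we prove the optimal substitute: one entire curve generates every Nevanlinna
current of every Zariski dense entire curve. We also determine all limits of the
Nevanlinna averages of a generic entire curve when no length--area condition is
imposed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Let $X$ be a compact connected complex manifold of dimension $n\ge1$ with a
Hermitian form $\omega$. Unless stated otherwise, a \emph{form} is a continuous
real $(1,1)$-form. A \emph{disc} is a holomorphic map $f$ from a neighbourhood
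of $\overline\D$ to $X$, and $f(0)$ is its \emph{centre}. Write
$f^*\omega=|f'|^2d^2z$, where $d^2z$ is Lebesgue measure. With $\T=\partial\D$, put
\[
A_f(\theta)=\int_\D f^*\theta,\quad
L_f=\int_\T|f'|\,|dz|,\quad
G_f(\theta)=\int_\D\log\frac1{|z|}\,f^*\theta,\quad
S_f=\int_\D|f'|\,\frac{d^2z}{|z|}.
\]
Thus $G$ and $S$ are the logarithmic averages $\int_0^1dt/t$ of $A$ and $L$ over
the discs $z\mapsto f(tz)$.

Let $\cP$ be the space of positive currents $T$ of bidimension $(1,1)$ with
$T(\omega)=1$. It is compact and metrizable in the weak topology. A hat denotes
normalization to mass one. The set $\cA(X)$ of \emph{Ahlfors currents} consists
of the limits of sequences $\widehat A_{f_j}$ with $L_{f_j}/A_{f_j}(\omega)\to0$.
The set $\cN(X)$ of \emph{Nevanlinna currents} consists of the limits of
sequences $\widehat G_{f_j}$ with $S_{f_j}/G_{f_j}(\omega)\to0$. These
length--area conditions make the limits closed.

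An \emph{entire curve} is a nonconstant holomorphic map $g:\C\to X$. Put
$g_r(z)=g(rz)$. We say that $g$ \emph{generates} an Ahlfors or Nevanlinna current
along radii $r_j\to\infty$ if one can take $f_j=g_{r_j}$ above. Let $\cN(g)$ be
the set of Nevanlinna currents generated by $g$. It is nonempty by Ahlfors'
lemma. Call $g$ \emph{Zariski dense} if its image lies in no proper closed
analytic subset, and put
\[
\Nz(X)=\bigcup_{g\text{ Zariski dense}}\cN(g)\ \subset\ \cN(X).
\]
The manifold $X$ has the \emph{Runge property} if every disc is a uniform limit
on $\overline\D$ of holomorphic maps $\C\to X$. Oka manifolds, and in particular
homogeneous manifolds, have this property \cite{F}. A statement holds for
\emph{generic} $F$ if it holds on a dense $G_\delta$ subset of the completely
metrizable space $\mathcal O(\C,X)$.

\subsection{Previous results}
Huynh and Xie \cite{HX} constructed an entire curve, in a ruled surface over an
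elliptic curve, that generates cohomologically different Ahlfors and Nevanlinna
currents. These realize every type of Siu decomposition with nonzero singular
part. Sibony then asked whether one entire curve in $\PP^n$, or in a torus, can
give all Ahlfors currents. Xie \cite{X} obtained all Ahlfors and Nevanlinna
currents from one curve by using discs with \emph{moving} centres, and made the
following conjecture for concentric discs.

\medskip\noindent\textbf{Conjecture} (Xie).
\emph{On a compact Oka manifold, some entire curve generates all Nevanlinna
currents and all Ahlfors currents.}\medskip

Wu and Xie \cite{WX} proved this for tori up to cohomological equivalence. They
also realized all shapes of Siu decomposition with one curve in the product of
$\PP^1$ and an elliptic curve. Cattalani \cite{Ca} proved that $\cA(X)$ is convex.
The strongest result so far is due to Chen, Forn\ae ss and Xie \cite{CFX}: if $X$
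has the Runge property, one entire curve generates all of $\cA(X)$.

Their proof makes a disc $h$ dominant by replacing $h(z)$ with $h(z^k)$. This
multiplies $A_h$ by $k$ but leaves $G_h$ unchanged. Moreover, Nevanlinna
currents are constrained by the First Main Theorem. To our knowledge the
Nevanlinna half of the conjecture was open even for $\PP^2$.

\subsection{New results}

\begin{mainthm}\label{A}
Let $X$ be a compact homogeneous manifold, or a projective manifold with the
Runge property.
\begin{enumerate}
\item A generic entire curve $F$ has dense image and satisfies
$\cN(F)=\Nz(X)$. This set is compact and convex.
\item Fix any sequence $r_j\to\infty$. For generic $F$, every pair
$(T,T')\in\Nz(X)\times\cA(X)$ is generated along a common subsequence of
$(r_j)$, with $T$ as Nevanlinna current and $T'$ as Ahlfors current.
\item If $X$ is homogeneous, then $\Nz(X)=\cN(X)$. Hence Xie's conjecture holds
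for $X$.
\item Let $X$ be projective. Let $g_k$ be entire curves such that each proper
subvariety contains $g_k(\C)$ for only finitely many $k$. If $T_k\in\cN(g_k)$
and $T_k\to T$, then $T\in\Nz(X)$.
\end{enumerate}
\end{mainthm}

A curve that is not Zariski dense generates only currents supported in a proper
subvariety. So (1) is the most that one can ask for in general. The surface of
\cite{HX} shows that (3) does not extend to all Oka manifolds.

\begin{cor}
Let $\mathcal M$ be a line bundle of negative degree on an elliptic curve and let
$X=\PP(\mathcal M\oplus\mathcal O)$. Let $X_y$ be the fibres, $C_0$ the zero
section of $\mathcal M$, and $C_\infty$ the section at infinity. For generic $F$,
the set $\cN(F)$ contains the normalization of every nonzero current
\[
a[C_\infty]+\int[X_y]\,d\mu(y),\qquad a\ge0,\quad
\mu\text{ a finite positive measure}.
\]
However, no entire curve generates all of $\cN(X)$.
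\end{cor}

This gives all the types found in \cite{HX}, with arbitrary coefficients, and
purely diffuse currents as well.

\begin{proof}
The surface is Oka. An entire curve inside a smooth rational or elliptic curve
$C$ generates the normalization of $[C]$. Each fibre is a limit of distinct
fibres. Also $C_\infty$ is the limit of the graphs of $s/k$, where
$0\ne s\in H^0(\mathcal M^{-1})$. Now apply (4) and (1).

The last claim comes from the classical nefness obstruction. If
$g(\C)\not\subset C_0$, the First Main Theorem gives $T\cdot C_0\ge0$ for
$T\in\cN(g)$. Since $C_0^2<0$, a curve generating the normalization of $[C_0]$
lies in $C_0$, and so cannot generate a fibre.
\end{proof}

The projective case rests on the next theorem, which needs no Runge hypothesis.
It says that an inequality for the discs centred at \emph{one} point propagates
to all points outside an \emph{algebraic} set.

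\begin{mainthm}\label{B}
Let $X$ be any projective manifold, $\theta$ a form and $c\ge0$. Suppose that
$G_f(\theta)+cS_f$ is bounded below on the discs centred at some point of $X$.
Then for every $\eps>0$ there are $c'\ge0$ and a proper algebraic subset $Z$
such that, for each $x\notin Z$, the quantity $G_f(\theta+\eps\omega)+c'S_f$ is
bounded below on the discs centred at $x$.
\end{mainthm}

Finally, let $\cL(g)$ be the set of all cluster points of $\widehat G_{g_r}$ as
$r\to\infty$, with no length--area condition. Let $\cG\subset\cP$ be the closure
of the set of smooth, strictly positive, $dd^c$-closed $(n-1,n-1)$-forms of mass
one. Such forms exist by Gauduchon's theorem.

\begin{mainthm}\label{Cthm}
Let $X$ be any compact manifold with the Runge property. Then $\cL(g)\subset\cG$
for every Zariski dense $g$, and $\cL(F)=\cG$ for generic $F$. If $X$ is
homogeneous, $\cG$ consists of all $dd^c$-closed currents in $\cP$.
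\end{mainthm}

So the Nevanlinna averages of one entire curve in $\PP^n$ accumulate at every
algebraic curve, of any genus. By Duval's theorem \cite{Du}, only rational and
elliptic curves can be charged under the length--area condition.

\subsection{Method}
We use envelopes of disc functionals, following Poletsky \cite{P1}, Rosay
\cite{R} and L\'arusson--Sigurdsson \cite{LS}, together with Hahn--Banach
duality in the spirit of Duval--Sibony \cite{DS}. Disc functionals and Gauduchon
duality are also used, for another purpose, in \cite{DF}. The new feature here
is the length term $S_f$. Because of it our envelopes are not known to be
quasi-plurisubharmonic. Sections \ref{siu} and \ref{reg} prove substitutes for
Siu's theorem on Lelong numbers and for the Kiselman--Demailly attenuation of
singularities \cite{De}. The method gives no bound on the growth of $F$.

We write $\oint$ for the mean over $\T$ and $|I|$ for the normalized length of
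$I\subset\T$. We put $dd^c=\frac i\pi\partial\bar\partial$, so Jensen's formula
reads $\oint v-v(0)=\int_\D\log\frac1{|z|}\,dd^cv$.

\section{Gluing discs}

A \emph{Green functional} is a map $J(f)=G_f(\theta)+cS_f$. An \emph{area
functional} is a map $J^\circ(f)=A_f(\theta)+cL_f$. Here $\theta$ is a form and
$c\in\mathbb R$. Both kinds vanish on constant discs and are continuous under
$C^1$ convergence on $\overline\D$.

We use the following case of a theorem of Poletsky \cite[Theorem 3.1]{P2}.
\emph{Let $K\subset\C^d$ be compact and polynomially convex, and let
$\Psi:K\to X$ be, near each point of $K$, the restriction of a holomorphic map.
Then the graph of $\Psi$ has a Stein neighbourhood $\Omega$ in $\C^d\times X$.}
Embed $\Omega$ in some $\C^N$ and take a Docquier--Grauert retraction. This gives
an open set $O\subset\C^N$ and holomorphic maps
\begin{equation}\label{retr}
\iota:\Omega\to O,\qquad\varrho:O\to X,\qquad\varrho(\iota(p,x))=x.
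\end{equation}

\begin{lemma}\label{move}
For every disc $h$ there are a neighbourhood $V$ of $h(0)$, a number $R>1$ and a
holomorphic map $\Phi:V\times\D_R\to X$ with $\Phi(x,0)=x$ and
$\Phi(h(0),\cdot)=h$.
\end{lemma}

\begin{proof}
Take $K=\overline\D_R$ and $\Psi=h$ in \eqref{retr}, and set
$\Phi(x,w)=\varrho\big(\iota(w,h(w))+\iota(0,x)-\iota(0,h(0))\big)$.
\end{proof}

Let $f$ be a disc and let $I\subsetneq\T$ be a finite union of disjoint closed
arcs. Let $H$ be a holomorphic map from a neighbourhood of
$I\times\overline\D$ in $\C^2$ to $X$, with $H(z,0)=f(z)$. Put
$h_\zeta=H(\zeta,\cdot)$ for $\zeta\in I$, and $h_\zeta\equiv f(\zeta)$ for
$\zeta\in\T\setminus I$. We call $(h_\zeta)$ a \emph{family attached to $f$
along $I$}.

\begin{lemma}\label{glue}
Let $(h_\zeta)$ be attached to $f$ along $I$. Fix $\eps>0$, an interior point
$\zeta_0$ of $I$, and finitely many Green functionals $J$ and area functionals
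$J^\circ$. There are discs $f_k$ with centre $f(0)$, converging to $f$ locally
uniformly in $\D$, such that for large $k$
\[
\Big|J(f_k)-J(f)-\oint J(h_\zeta)\Big|<\eps,\quad
\Big|\frac{J^\circ(f_k)}k-\oint J^\circ(h_\zeta)\Big|<\eps,\quad
\operatorname{dist}\big(h_{\zeta_0}(1),f_k(\T)\big)<\eps .
\]
\end{lemma}

\begin{proof}
The set $K=(\overline\D\times\{0\})\cup(I\times\overline\D)$ is polynomially
convex. Indeed, let $(z_0,w_0)\in\overline\D{}^2\setminus K$. By Runge's theorem
there is a polynomial $Q$ with $Q(z_0)=1$ and $|Q|<|w_0|$ on $I$, and then
$wQ(z)$ separates $(z_0,w_0)$ from $K$. Let $\Psi$ equal $f$ on the first part
of $K$ and $H$ on the second. Apply \eqref{retr} and put
$\widetilde\Psi(p)=\iota(p,\Psi(p))$.

Choose a continuous $\chi:\T\to[0,1]$ that vanishes off $I$, equals $1$ at
$\zeta_0$, and equals $1$ on $I$ outside a set of small measure. For some $R>1$,
the map $\widetilde\Psi(\zeta,\chi(\zeta)w)-\widetilde\Psi(\zeta,0)$ extends
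continuously to $\T\times\D_R$, holomorphically in $w$. It vanishes at $w=0$. By
the theorems of Taylor and Fej\'er, we can approximate it uniformly on
$\T\times\overline\D_{R'}$, where $1<R'<R$, by
$P(\zeta,w)=\sum_{j=1}^la_j(\zeta)w^j$ with Laurent polynomials $a_j$. Then
\[
\widetilde H(z,w)=\varrho\big(\widetilde\Psi(z,0)+P(z,w)\big)
\]
is holomorphic near $\{r_0\le|z|\le1\}\times\overline\D$ for some $r_0<1$. Put
$\tilde h_\zeta=\widetilde H(\zeta,\cdot)$. Our functionals are uniformly
bounded on the discs $w\mapsto h_\zeta(tw)$, $0\le t\le1$. So we can choose
$\chi$, and then $P$, so that replacing $h_\zeta$ by $\tilde h_\zeta$ changes
the means in the statement, and the point $h_{\zeta_0}(1)$, by less than $\eps/2$.

For large $k$, $P(z,z^k)$ is a polynomial vanishing at $0$, and it tends to $0$
locally uniformly in $\D$. Hence
$f_k(z)=\varrho(\widetilde\Psi(z,0)+P(z,z^k))$ is a disc with centre $f(0)$, and
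$f_k\to f$ in $C^1$ on $\overline\D_r$ for each $r<1$. Evaluating $f_k$ at the
$k$-th root of unity nearest to $\zeta_0$ gives the third inequality.

Fix $r\in(r_0,1)$. On the annulus $r\le|z|\le1$ we have
$f_k'=\widetilde H_z+kz^{k-1}\widetilde H_w$, where the partial derivatives are
evaluated at $(z,z^k)$ and are bounded. The function
$k|z|^{k-1}\log(1/|z|)$ is bounded there uniformly in $k$. So dropping the term
$\widetilde H_z$ on the annulus changes $G_{f_k}(\theta)$ and $S_{f_k}$ by
$O(1-r)$, and changes $A_{f_k}(\theta)$ and $L_{f_k}$ by $O(1)$, uniformly in $k$.

Write $\widetilde H(z,\cdot)^*\theta=\Theta(z,w)\,d^2w$ and substitute
$z=t^{1/k}e^{i\phi}$. The remaining contributions of the annulus to
$G_{f_k}(\theta)$, $S_{f_k}$ and $A_{f_k}(\theta)/k$ are
\[
\int_{r^k}^1\!\int_0^{2\pi}\Theta\,t\log\tfrac1t\,d\phi\,dt,\qquad
\int_{r^k}^1\!\int_0^{2\pi}|\widetilde H_w|\,d\phi\,dt,\qquad
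\int_{r^k}^1\!\int_0^{2\pi}\Theta\,t\,d\phi\,dt,
\]
with $\Theta$ and $\widetilde H_w$ evaluated at
$(t^{1/k}e^{i\phi},te^{ik\phi})$. What remains of $L_{f_k}/k$ is
$\int_0^{2\pi}|\widetilde H_w(e^{i\phi},e^{ik\phi})|\,d\phi$. The loops
$(e^{i\phi},e^{ik\phi})$ equidistribute in $\T^2$. By dominated convergence, the
four expressions tend to the means over $\zeta$ of $G_{\tilde h_\zeta}(\theta)$,
$S_{\tilde h_\zeta}$, $A_{\tilde h_\zeta}(\theta)$ and $L_{\tilde h_\zeta}$.
Letting $k\to\infty$ and then $r\to1$, we get
$J(f_k)\to J(f)+\oint J(\tilde h_\zeta)$ and
$J^\circ(f_k)/k\to\oint J^\circ(\tilde h_\zeta)$.
\end{proof}

\begin{cor}\label{steer}
Let $f$ be a disc and $V\subset X$ a nonempty open set. We can modify $f$ so that
$f(\T)$ meets $V$, with arbitrarily small change on a given compact subset of
$\D$ and in the values of finitely many given Green functionals.
\end{cor}

\begin{proof}
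Suppose $f(\zeta_0)$ lies in a coordinate ball $B$, and let $y\in B$. There is a
disc $h$ with $h(0)=f(\zeta_0)$ and $h(1)=y$. Take $\Phi$ from Lemma \ref{move}
and attach $\Phi(f(\zeta),\cdot)$ along a very short arc around $\zeta_0$. Lemma
\ref{glue} gives a small modification whose boundary passes arbitrarily close to
$y$. Repeat this along a finite chain of overlapping balls leading to $V$.
\end{proof}

\section{Envelopes and duality}

For a form $\theta$ and $c\ge0$ define
\[
u_{\theta,c}(x)=\inf\{G_f(\theta)+cS_f:\ f\text{ a disc},\ f(0)=x\}
\in[-\infty,0].
\]

\begin{lemma}\label{env}
The function $u=u_{\theta,c}$ is upper semicontinuous, and every disc $f$ satisfies
\begin{equation}\label{sub}
u(f(0))\le\oint u\circ f+G_f(\theta)+cS_f .
\end{equation}
On $X$, and on each compact connected complex submanifold, $u$ is either
identically $-\infty$ or integrable.
\end{lemma}

\begin{proof}
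Upper semicontinuity follows from Lemma \ref{move}. Put $J(f)=G_f(\theta)+cS_f$
and let $\varphi>u$ be continuous. For $\zeta_0\in\T$ choose a disc $h$ centred
at $f(\zeta_0)$ with $J(h)<\varphi(f(\zeta_0))$. With $\Phi$ from Lemma
\ref{move}, the discs $h_\zeta=\Phi(f(\zeta),\cdot)$ satisfy
$J(h_\zeta)<\varphi(f(\zeta))$ for $\zeta$ near $\zeta_0$. Divide $\T$ into
finitely many arcs, each lying in one such neighbourhood, and shrink the arcs
slightly. This gives an attached family with $J(h_\zeta)<\varphi(f(\zeta))$ on
$I$, and with $|I|$ as close to $1$ as we wish. Lemma \ref{glue} then gives
$u(f(0))\le J(f)+\oint\varphi\circ f$. Letting $\varphi$ decrease to $u$ proves
\eqref{sub}.

Apply \eqref{sub} to linear discs in a chart and integrate. For small coordinate
balls $B$ of centre $y$ and radius $\rho$ we get
\begin{equation}\label{ball}
u(y)\le\frac1{\operatorname{vol}B}\int_Bu+C\rho .
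\end{equation}
So $u$ is integrable on each such ball whose centre has $u(y)>-\infty$. The set
of points near which $u$ is integrable is therefore open and closed, and it is
nonempty unless $u\equiv-\infty$. The same argument applies on submanifolds.
\end{proof}

Call $\theta$ \emph{admissible} if $u_{\theta,c}\not\equiv-\infty$ for some
$c\ge0$. Define two compact convex sets:
\begin{align*}
\cF&=\{T\in\cP:\ T(\theta)\ge0\text{ for all admissible }\theta\},\\
\cF_0&=\{T\in\cP:\ T(\theta)\ge0\text{ whenever }u_{\theta,0}\not\equiv-\infty\}.
\end{align*}
We shall show that $\Nz(X)=\cF$ in Theorem \ref{A} and that $\cG=\cF_0$ in
Theorem \ref{Cthm}.

\begin{lemma}\label{real}
Let $T\in\cF$, $M>0$ and $x\in X$, and let $\theta_1,\dots,\theta_q$ be forms.
There is a disc $h$ centred at $x$ with $|G_h(\theta_i)-MT(\theta_i)|<1$ for all
$i$ and with $S_h<1$. For $T\in\cF_0$ the same holds without the bound on $S_h$.
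\end{lemma}

\begin{proof}
Let $W\subset\mathbb R^{q+1}$ be the closure of
$\{(G_h(\theta_1),\dots,G_h(\theta_q),s):h(0)=x,\ s\ge S_h\}$. Any two discs
centred at $x$ can be attached to the constant disc $x$ along two arcs of length
almost $1/2$. So $W$ is convex by Lemma \ref{glue}.

Suppose $p=(MT(\theta_1),\dots,MT(\theta_q),0)\notin W$. Then some linear form
$\ell=(\ell_1,\dots,\ell_q,c)$ satisfies $\ell(p)<\inf_W\ell$. Necessarily
$c\ge0$. For $\theta=\sum\ell_i\theta_i$ this says
$MT(\theta)<u_{\theta,c}(x)\le0$, which contradicts $T\in\cF$. Hence $p\in W$.
For $\cF_0$, omit the last coordinate.
\end{proof}

\begin{lemma}\label{centre}
Let $g$ be an entire curve with $u_{\theta,c}(g(a))>-\infty$ for some $a\in\C$.
Then $T(\theta)\ge0$ for all $T\in\cN(g)$. If $c=0$, this holds for all
$T\in\cL(g)$.
\end{lemma}

\begin{proof}
Let $R=2|a|+1$ and $r>2R$. Let
$\gamma_r(z)=\log\frac{|r^2-\bar az|}{r|z-a|}$ be the Green function of $\D_r$
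with pole $a$. Composing $g$ with a M\"obius map $\D\to\D_r$ that sends $0$ to
$a$ gives
\[
u_{\theta,c}(g(a))\le\int_{\D_r}\gamma_r\,g^*\theta
+c\int_{\D_r}|\nabla\gamma_r|\,|g'|\,d^2z .
\]
We have $|\nabla\gamma_r|=\frac{r^2-|a|^2}{|z-a||r^2-\bar az|}\le\frac2{|z-a|}$,
which is at most $4/|z|$ for $|z|\ge R$. The difference
\[
\gamma_r-\log\frac r{|z|}=\log\Big|1-\frac{\bar az}{r^2}\Big|+\log\frac{|z|}{|z-a|}
\]
is dominated on $\D_R$ by a fixed integrable function. It is harmonic for
$R\le|z|\le r$, uniformly bounded on $|z|=R$, and zero on $|z|=r$. So on this
annulus its modulus is at most $C\log(r/|z|)/\log(r/R)$. Since
$G_{g_r}(\omega)\to\infty$, we obtain
\[
u_{\theta,c}(g(a))\le G_{g_r}(\theta)+4cS_{g_r}+o(G_{g_r}(\omega)).
\]
Divide by $G_{g_r}(\omega)$ and pass to the limit.
\end{proof}

\section{Generic entire curves}

\begin{prop}\label{generic}
Let $X$ have the Runge property and let $r_j\to\infty$. A generic $F$ has dense
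image, satisfies $\cF_0\subset\cL(F)$, and generates every pair
$(T,T')\in\cF\times\cA(X)$ along a common subsequence of $(r_j)$. In particular
$\cF\subset\cN(F)$.
\end{prop}

\begin{proof}
Note that $\cA(X)\neq\emptyset$, since $X$ contains entire curves. Let $D$ be a
metric on $\cP$. Closeness to a given current can be ensured by testing finitely
many forms. Fix $T\in\cF$, $T'\in\cA(X)$, $\eps>0$ and $j_0$. Let $\mathcal U$ be
the set of $F$ such that, for some $j\ge j_0$, the disc $f=F_{r_j}$ is
nonconstant and satisfies
\begin{align}
D(\widehat G_f,T)+S_f/G_f(\omega)&<\eps,\label{c1}\\
D(\widehat A_f,T')+L_f/A_f(\omega)&<\eps.\label{c2}
\end{align}
This set is open. To prove that it is dense, take $F\in\mathcal O(\C,X)$ and
$R>0$. Choose $j\ge j_0$ with $r_j>R$ and put $f=F_{r_j}$. We modify $f$ three
times, each time arbitrarily little on $\overline\D_{R/r_j}$.

\emph{Step 1.} Fix forms $\theta_1=\omega,\theta_2,\dots,\theta_q$ and a large
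$M$. At each point of $f(\T)$ take a disc given by Lemma \ref{real}. As in the
proof of Lemma \ref{env}, we get an attached family whose discs satisfy the
inequalities of Lemma \ref{real} for $\zeta\in I$, with $|I|$ arbitrarily close
to $1$. Lemma \ref{glue} gives a disc $f^1$ with
\[
|G_{f^1}(\theta_i)-G_f(\theta_i)-MT(\theta_i)|<2,\qquad S_{f^1}<S_f+2 .
\]
For suitable $\theta_i$ and large $M$, the disc $f^1$ satisfies \eqref{c1}.

\emph{Step 2.} By the definition of $\cA(X)$, some disc $h$ satisfies
\eqref{c2}. Take $\Phi$ and $V$ from Lemma \ref{move}, with $V$ so small that
$\Phi(x,\cdot)$ satisfies \eqref{c2} for all $x\in V$. Corollary \ref{steer}
gives a disc $f^2$, still satisfying \eqref{c1}, with $f^2(\zeta_0)\in V$ for
some $\zeta_0\in\T$.

\emph{Step 3.} Attach $h_\zeta=\Phi(f^2(\zeta),\cdot)$ to $f^2$ along a short
arc $I$ around $\zeta_0$. As $I$ shrinks, $\oint J(h_\zeta)\to0$ for each Green
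functional, and $|I|^{-1}\oint J^\circ(h_\zeta)\to J^\circ(h_{\zeta_0})$ for
each area functional. Fix $I$ short enough, and apply Lemma \ref{glue} with a
tolerance much smaller than $|I|$. The resulting disc $f^3$ still satisfies
\eqref{c1}. Also $J^\circ(f^3)/(k|I|)$ is close to $J^\circ(h_{\zeta_0})$ for any
prescribed finite set of area functionals. The factor $k|I|$ cancels in
\eqref{c2}, so $f^3$ satisfies \eqref{c2} too.

Apply the Runge property on a slightly larger disc. This approximates $f^3$ in
$C^1(\overline\D)$ by an entire map $\widetilde F$. Then
$z\mapsto\widetilde F(z/r_j)$ lies in $\mathcal U$ and is close to $F$ on
$\overline\D_R$. So $\mathcal U$ is dense.

In the same way, Step 1 alone shows that for $T\in\cF_0$ the condition
$D(\widehat G_f,T)<\eps$, in place of \eqref{c1} and \eqref{c2}, defines a dense
open set. By Corollary \ref{steer}, so does the condition
$F(\C)\cap V\ne\emptyset$, for any nonempty open $V$. Let $T$ and $T'$ range over
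countable dense sets, $V$ over a countable base, and $\eps=1/j_0$ over the
reciprocals of the positive integers. Baire's theorem and a diagonal argument
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, assuming Theorem \ref{B}]
By Proposition \ref{generic}, a generic $F$ is Zariski dense and
$\cF\subset\cN(F)\subset\Nz(X)$. All four statements follow once we prove two
things: $\cN(X)\subset\cF$ in the homogeneous case, and $T\in\cF$ for $T$ as in
(4). Indeed, constant sequences in (4) give $\Nz(X)\subset\cF$. Fix an
admissible $\theta$, with $u=u_{\theta,c}\not\equiv-\infty$, and fix $\eps>0$.

Let $X$ be homogeneous. Take a smooth probability measure $\mu$ on the Lie group
$\operatorname{Aut}X$, with compact support so close to the identity that
$\alpha^*\theta\le\theta+\eps\omega$ and $\alpha^*\omega\le4\omega$ for all
$\alpha$ in it. Put $\tilde u(x)=\int u(\alpha x)\,d\mu(\alpha)$. This function
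is smooth, because $u$ is integrable and the maps $\alpha\mapsto\alpha x$ are
submersions. Averaging \eqref{sub} over the discs $\alpha\circ f$ gives
\[
0\le\oint\tilde u\circ f-\tilde u(f(0))+G_f(\theta+\eps\omega)+2cS_f .
\]
Integration along radii gives
$\oint\tilde u\circ f-\tilde u(f(0))\le\|d\tilde u\|_\infty S_f$. Hence
$G_f(\theta+\eps\omega)+c'S_f\ge0$ for all discs, with a fixed $c'$. So
$T(\theta)\ge-\eps$ for every $T\in\cN(X)$.

Let $X$ be projective. By Theorem \ref{B}, some $u_{\theta+\eps\omega,c'}$ is
finite outside a proper algebraic set $Z$. For large $k$ we have
$g_k(\C)\not\subset Z$, so $T_k(\theta)\ge-\eps$ by Lemma \ref{centre}. Hence
$T(\theta)\ge-\eps$.

In both cases, let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Suppose $u=u_{\theta,0}\not\equiv-\infty$. Given $\eps>0$, near any point there
is a smooth $\psi$ with $\theta\le dd^c\psi\le\theta+\eps\omega$. By \eqref{sub}
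and Jensen's formula, $u+\psi$ is plurisubharmonic. Thus $\theta+dd^cu\ge0$, and
so $\theta$ is nonnegative on $\cG$. This proves $\cG\subset\cF_0$. By
Proposition \ref{generic}, $\cG\subset\cL(F)$ for generic $F$.

Let $g$ be Zariski dense and suppose $T\in\cL(g)\setminus\cG$. Separate $T$ from
the compact convex set $\cG$ by a smooth form, and subtract a multiple of
$\omega$. We get a smooth $\theta$ that is nonnegative on $\cG$ and has
$T(\theta)<0$. Lamari's lemma \cite[Lemme 3.3]{La} says that a smooth form
nonnegative on $\cG$ satisfies $\theta+dd^cv\ge0$ for some distribution $v$,
which is then quasi-plurisubharmonic. By Demailly's regularization
\cite[Proposition 3.7]{De}, for each $\eps>0$ there is a quasi-plurisubharmonic
$v_\eps$, finite outside a proper analytic set, with
$\theta+\eps\omega+dd^cv_\eps\ge0$. Jensen's formula gives
$u_{\theta+\eps\omega,0}\ge v_\eps-\sup v_\eps$. By Lemma \ref{centre},
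$T(\theta)\ge-\eps$ for every $\eps$, a contradiction. So $\cL(g)\subset\cG$.
This applies in particular to generic $F$.

Finally let $X$ be homogeneous and let $T\in\cP$ be $dd^c$-closed. Average $T$
over automorphisms near the identity, add a small element of the set defining
$\cG$, and normalize. This gives smooth, strictly positive, $dd^c$-closed forms
converging to $T$. Conversely, every element of $\cG$ is $dd^c$-closed.
\end{proof}

\begin{remark}
For an arbitrary compact $X$ with the Runge property we get a weaker form of
Theorem \ref{A}(1). Take a sequence $\theta_i$ that is dense in the set of
admissible forms, with constants $c_i$. By Lemma \ref{env}, the set
$P=\bigcup_i\{u_{\theta_i,c_i}=-\infty\}$ has measure zero. By Lemma
\ref{centre} and Proposition \ref{generic}, a generic $F$ satisfies
$\cN(g)\subset\cN(F)$ for every entire curve $g$ with $g(\C)\not\subset P$.
\end{remark}

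\section{Lelong numbers of the envelope}\label{siu}

It remains to prove Theorem \ref{B}. From now on $X$ is projective and
$u=u_{\theta,c}\not\equiv-\infty$. Fix a very ample line bundle $\cH$ such that
$T_X\otimes\cH$ is globally generated and $H^1(X,\cH)=0$. Use it to embed $X$ in
$\PP^m$. Any two Hermitian metrics on $X$ are comparable, so we may take for
$\omega$ the Fubini--Study form, which lifts to $dd^c\log|\xi|$ on
$\C^{m+1}\setminus\{0\}$. With $B(x,\rho)$ the metric ball, put
\[
\nu(x)=\limsup_{\rho\to0}\frac{\sup_{B(x,\rho)}u}{\log\rho}\in[0,\infty].
\]
Theorem \ref{B} follows from the next two propositions, with $Z$ the Zariski
closure of $\{\nu\ge\delta\}$.

\begin{prop}\label{notdense}
For every $\delta>0$ the set $\{\nu\ge\delta\}$ is not Zariski dense.
\end{prop}

\begin{prop}\label{atten}
For every $\eps>0$ there are $\delta>0$ and $c'\ge0$ such that
$u_{\theta+2\eps\omega,c'}(x)>-\infty$ whenever $\nu(x)<\delta$.
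\end{prop}

We begin with a bound on curves.

\begin{lemma}\label{curve}
There is a constant $C$ with the following property. Let $\Gamma\subset X$ be a
smooth connected curve of genus $\gamma$, with $u|_\Gamma\not\equiv-\infty$, and
put $\deg\Gamma=\int_\Gamma\omega$. Let $p_1,\dots,p_N\in\Gamma$ be distinct,
with $N\ge3$. Then
\[
\sum_{i=1}^N\nu(p_i)\le C\Big(\deg\Gamma+\sqrt{(2\gamma-2+N)\deg\Gamma}\Big).
\]
\end{lemma}

\begin{proof}
Give $Y=\Gamma\setminus\{p_1,\dots,p_N\}$ the hyperbolic metric induced by
$|dz|/(1-|z|^2)$. Its area measure $\lambda$ has total mass
$\frac\pi2(2\gamma-2+N)$. For $y\in Y$ let $\varpi_y:\D\to Y$ be a universal
covering with $\varpi_y(0)=y$, and put $M_tv(y)=\oint v(\varpi_y(t\zeta))$. The
operators $M_t$ are symmetric with respect to $\lambda$, because the geodesic
flow and the reversal of directions preserve Liouville measure. In particular
they preserve $\lambda$-integrals. Write $M=M_{1/2}$.

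Apply \eqref{sub} to the discs $f_y(z)=\varpi_y(z/2)$. This gives $u\le Mu+e$ on
$Y$, where $e(y)=C\,(G_{f_y}(\omega)+S_{f_y})$. Write
$\omega|_Y=\alpha^2\lambda$ with $\alpha>0$. Then
\[
G_{f_y}(\omega)=\int_0^{1/2}M_t(\alpha^2)(y)\,
\frac{2\pi t\log\frac1{2t}}{(1-t^2)^2}\,dt,\qquad
S_{f_y}=\int_0^{1/2}M_t\alpha(y)\,\frac{2\pi\,dt}{1-t^2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{ebound}
\int e\,d\lambda\le C\int(\alpha^2+\alpha)\,d\lambda
\le C\Big(\deg\Gamma+\sqrt{\lambda(Y)\deg\Gamma}\Big),
\end{equation}
where $C$ depends only on $\theta$ and $c$. By Lemma \ref{env}, $u$ is integrable
on $\Gamma$. So for every compactly supported continuous $\varphi:Y\to[0,1]$,
\begin{equation}\label{test}
\int u\,(\varphi-M\varphi)\,d\lambda\le\int e\,d\lambda .
\end{equation}

Near $p_i$ there is a holomorphic coordinate
$z_i=\exp(\sqrt{-1}\,\vartheta-\tau_i)$ in which the metric is
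$(d\vartheta^2+d\tau_i^2)/(4\tau_i^2)$. For large $a$ let
$k_{i,a}=(\tau_i-a)^+$, extended by zero to $Y$. For $y$ deep in the cusp we
have, up to a rotation of $\zeta\in\T$,
\[
\tau_i(f_y(\zeta))=\tau_i(y)\beta(\zeta),\qquad
\beta(\zeta)=\operatorname{Re}\frac{2+\zeta}{2-\zeta}\in[\tfrac13,3],\qquad
\oint\beta=1 .
\]
Hence
\[
\eta_{i,a}:=Mk_{i,a}-k_{i,a}=a\,\eta(\tau_i/a),\qquad\text{where }
\eta(s)=\oint(s\beta-1)^+-(s-1)^+ .
\]
The function $\eta$ is nonnegative, is supported in $[\frac13,3]$, and has
$\eta(1)>0$. So
$\int\eta_{i,a}\,d\lambda=\frac\pi2\int\eta(s)s^{-2}ds=:c_0$ is a positive
absolute constant.

Fix a large $a$, let $b_i>a$, and apply \eqref{test} to
$\varphi=1-\sum_i(k_{i,a}-k_{i,b_i})/(b_i-a)$. Since
$\varphi-M\varphi=\sum_i(\eta_{i,a}-\eta_{i,b_i})/(b_i-a)$, we get
\[
\sum_i\frac1{b_i-a}\Big(\int u\,\eta_{i,a}\,d\lambda
-c_0\sup_{\{\tau_i\ge b_i/3\}}u\Big)\le\int e\,d\lambda .
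\]
The integrals on the left are finite and independent of $b_i$. The set
$\{\tau_i\ge b_i/3\}$ lies in $B(p_i,C_ie^{-b_i/3})$ for some constant $C_i$.
Let each $b_i\to\infty$ along a sequence realizing the upper limit $\nu(p_i)$.
This gives $\frac{c_0}3\sum\nu(p_i)\le\int e\,d\lambda$, and \eqref{ebound}
concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notdense}]
For large $d$, embed $X$ by the complete linear system of $\cH^d$, and put
$N=h^0(X,\cH^d)-n$. Then $N$ grows like $d^n$, and an $N$-plane has codimension
$n-1$. By Bertini's theorem and \cite[Proposition 18.10]{Ha}, a general
$N$-plane meets $X$ transversally in a connected curve that spans the plane. So
there is a nonempty Zariski open set of tuples $(p_0,\dots,p_N)\in X^{N+1}$ whose
span is an $N$-plane meeting $X$ transversally in a connected curve $\Gamma$. We
have $\deg\Gamma=O(d^{n-1})$, and by adjunction the genus of $\Gamma$ is $O(d^n)$.

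The set $\{u>-\infty\}$ has full measure, so it is Zariski dense. If
$\{\nu\ge\delta\}$ were Zariski dense, then
$\{u>-\infty\}\times\{\nu\ge\delta\}^N$ would be Zariski dense in $X^{N+1}$ and
would contain such a tuple. Lemma \ref{curve} would give
$\delta N=O(d^{n-1/2})$, which is false for large $d$.
\end{proof}

\section{Removing small Lelong numbers}\label{reg}

We now prove Proposition \ref{atten}. We lift a disc to the cone over $X$ and
use the lift to move the centre of the disc. The difficulty is that the length
of the lift is not controlled by that of the disc. Lemmas \ref{local} and
\ref{global} remove the length of the lift from the estimate.

Fix $\eps>0$ and put $\theta_1=\theta+\eps\omega$. Below, $C$ denotes positive
constants independent of the discs and points considered.

\subsection{A smoothing of $u$ on the cone}
Let $E\subset X\times\C^{m+1}$ be the total space of $\cH^{-1}$, with projection
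$\pi:E\to X$. We identify a point off the zero section with its component
$\xi\in\C^{m+1}\setminus\{0\}$. We first build a local spray on $E$ from flows
of vector fields, an idea taken from \cite{FL}.

Use local coordinates $(x,t)$ on $E$, with $t$ linear on the fibres, from a
finite family of relatively compact charts. Then $|t|$ is comparable to $|\xi|$.
The holomorphic vector fields $t\,v(x)\partial_x+t^2b(x)\partial_t$ form a sheaf
$\mathcal V$ on $X$, with an exact sequence
\[
0\to\cH\to\mathcal V\to T_X\otimes\cH\to0 .
\]
By the choice of $\cH$, there are global sections $V_1,\dots,V_l$ of
$\mathcal V$ whose components $v_1(x),\dots,v_l(x)$ span $T_xX$ at every point.
These fields vanish on the zero section. So for $w\in\C^l$ with $|w|\le2$, the
time-one map of $\sum w_jV_j$ is defined on a fixed neighbourhood of the zero
section. Let $s_w$ be this map followed by $\pi$. In coordinates,
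\[
s_w(x,t)=x+t\,\Sigma(x,t,w),\qquad\Sigma(x,0,w)=\sum w_jv_j(x),
\]
with $\Sigma$ holomorphic. Fix a smooth probability density $\chi$ with compact
support in the unit ball of $\C^l$. Fix $\kappa>0$ with
$\theta+\kappa\omega\ge0$. For small $\xi\neq0$ put
\[
U(\xi)=\int\log\big(e^{u(s_w(\xi))}+|\xi|^\kappa\big)\chi(w)\,dw\ \le\ \log2 .
\]

Let $\sigma$ be a disc in $E$ whose values on $\overline\D$ are small and
nonzero. We write $f=\pi\circ\sigma$, we write $|\sigma'|$ for the Euclidean
norm in $\C^{m+1}$, and we put
\[
\Xi_\sigma=dd^c(U\circ\sigma)+f^*\theta_1 .
\]

\begin{lemma}\label{U}
There is $\rho_1\in(0,\frac12)$ such that $U$ is smooth near
$E^*=\{0<|\xi|\le\rho_1\}$ and the following hold.
\begin{enumerate}
\item[(i)] $U(\xi)\ge C_1\sup_{B(\pi(\xi),|\xi|)}u-C$ on $E^*$, for a constant
$C_1>0$.
\item[(ii)] If $\sigma(\overline\D)\subset E^*$ and
$b=\max_{\overline\D}|\sigma'|$, then
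$\int_\D\log\frac1{|z|}\,\Xi_\sigma\ge-C(S_f+b+b^2)$.
\item[(iii)] $dd^cU\ge-C|\xi|^{-7/4}(\pi^*\omega+dd^c|\xi|^2)$ on $E^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $t$, including $t=0$, the map $w\mapsto\Sigma(x,t,w)$ is a submersion
near the closed unit ball. It pushes $\chi\,dw$ forward to a density
$K(x,t,\cdot)$ that is smooth in all variables and has uniformly bounded
support. Hence
\[
U(x,t)=\int\log\big(e^{u(y)}+|\xi|^\kappa\big)\,
|t|^{-2n}K\Big(x,t,\frac{y-x}t\Big)\,dy .
\]
The integrand is supported in $|y-x|\le C|t|$. The logarithm is
$O(\log\frac1{|\xi|})$, and its derivatives of order $j\ge1$ in $(x,t)$ are
$O(|t|^{-j})$, uniformly in $y$. Derivatives of order $j$ of the remaining
factor are $O(|t|^{-2n-j})$. So $U$ is smooth, and its third derivatives satisfy
\begin{equation}\label{third}
|D^3U|\le C|\xi|^{-3}\log(1/|\xi|).
\end{equation}

(i) Let $y_0\in B(\pi(\xi),|\xi|)$. The density above is at most $C|\xi|^{-2n}$,
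and it is supported in a coordinate ball of centre $y_0$ and radius $C|\xi|$.
The logarithm is at least $u(y)$, and $u\le0$. So $U(\xi)$ is at least $C_1$
times the mean of $u$ on that ball. Now apply \eqref{ball}.

(ii) Along the zero section, $dd^c|\xi|^2$ is semipositive, and its kernel is
the tangent space of the zero section. On this kernel,
$\pi^*\theta_1-s_w^*\theta$ equals $\eps\omega>0$. By compactness, for large $C$
we therefore have
\[
s_w^*\theta\le\pi^*\theta_1+C\,dd^c|\xi|^2\qquad(|w|\le1)
\]
on a fixed neighbourhood of the zero section. Also
$|(s_w\circ\sigma)'|\le C(|f'|+|\sigma'|)$. By \eqref{sub}, the function
$v=u\circ s_w\circ\sigma$ satisfies
\begin{equation}\label{both}
v(0)\le\oint v+G_f(\theta_1)+C(S_f+b+b^2).
\end{equation}
The function $v=\kappa\log|\sigma|$ also satisfies \eqref{both}, because
$v(0)-\oint v=-\kappa G_f(\omega)\le G_f(\theta_1)$. Inequality \eqref{both} is
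preserved by convex combinations, by adding constants and by suprema. Since
\[
\log(e^p+e^q)=\sup_{0<\tau<1}
\big(\tau p+(1-\tau)q-\tau\log\tau-(1-\tau)\log(1-\tau)\big),
\]
it holds for $\log(e^{u\circ s_w\circ\sigma}+|\sigma|^\kappa)$. Averaging in $w$,
it holds for $U\circ\sigma$. By Jensen's formula this is (ii).

(iii) Decrease $\rho_1$ so that (ii) and \eqref{third} hold on
$\{0<|\xi|\le2\rho_1\}$. Let $|\xi|=\rho\le\rho_1$ and let $\mathbf e$ be a unit
vector in the coordinates $(x,t)$. If $\rho_1$ is small, the linear disc
$z\mapsto\xi+\rho^{3/2}z\,\mathbf e$ in these coordinates stays where the norm
is between $\rho/2$ and $2\rho$. By (ii), the mean of $U$ on its boundary minus
$U(\xi)$ is at least $-C\rho^{3/2}$. By Taylor's formula and \eqref{third}, this
difference equals
\[
\rho^3\,\partial_{\mathbf e}\bar\partial_{\mathbf e}U(\xi)
+O\big(\rho^{3/2}\log(1/\rho)\big).
\]
So $\partial_{\mathbf e}\bar\partial_{\mathbf e}U(\xi)\ge
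-C\rho^{-3/2}\log(1/\rho)\ge-C\rho^{-7/4}$.
\end{proof}

The exponent in (iii) matches the elementary inequality
\begin{equation}\label{barrier}
dd^c|\xi|^{1/4}\ge\tfrac1{64}|\xi|^{-7/4}dd^c|\xi|^2
\qquad\text{on }\C^{m+1}\setminus\{0\}.
\end{equation}
This lets the bounded function $|\xi|^{1/4}$ absorb all terms involving $\sigma'$.

\subsection{Eliminating the length of the lift}

\begin{lemma}\label{local}
Let $\sigma(\overline\D)\subset E^*$ and $0<r\le\frac18$. Then
$\int\log^+\frac r{|z|}\,\Xi_\sigma\ge-C(\ell+q)$, where
\[
\ell=\int_{\D_{1/2}}|f'|\,\frac{d^2z}{|z|},\qquad
q=\int\log^+\frac1{2|z|}\,dd^c|\sigma|^{1/4}
=\oint|\sigma(\zeta/2)|^{1/4}-|\sigma(0)|^{1/4}.
\]
\end{lemma}

\begin{proof}
Denote the integral to be estimated by $Q$. Put
\[
\rho=|\sigma(0)|,\qquad b=\max_{|z|\le1/4}|\sigma'|,\qquad
b_1=\max_{|z|\le1/8}|\sigma'|,\qquad a_1=\max_{|z|\le1/8}|f'|.
\]
By Cauchy's estimate, $b_1\le b\le1$. Lemma \ref{U}(ii) for the disc
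$z\mapsto\sigma(rz)$ gives
\begin{equation}\label{crude}
Q\ge-C(\ell+b_1).
\end{equation}

\emph{Case 1: $b\ge\rho$.} We claim that $b^{1/4}\le Cq$ for every holomorphic
map $\sigma$ from a neighbourhood of $\overline\D$ to $\C^{m+1}$ with
$b\ge|\sigma(0)|$. If not, by homogeneity there are maps $\sigma_j$ with $b=1$,
$|\sigma_j(0)|\le1$ and $q\to0$. The nonnegative subharmonic functions
$|\sigma_j|^{1/4}$ have bounded means on $|z|=\frac12$, so they are locally
uniformly bounded in $\D_{1/2}$. A subsequence of $\sigma_j$ converges there to
a map $\sigma_\infty$ with $b=1$. The mean of $|\sigma_\infty|^{1/4}$ on each
circle $|z|=t<\frac12$ is at most its value at $0$, so this function is
harmonic. By \eqref{barrier}, $\sigma_\infty$ is constant, a contradiction. This
proves the claim. Hence $b_1\le b^{1/4}\le Cq$, and \eqref{crude} gives the result.

\emph{Case 2: $b<\rho$.} Then $|\sigma-\sigma(0)|\le\rho/4$ on $\D_{1/4}$. After
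a unitary change of coordinates, $f(\D_{1/4})$ lies in the unit ball of a
standard affine chart of $\PP^m$, where $\omega$ is comparable to the Euclidean
metric. The mean value inequality and \eqref{barrier} give
\[
a_1\le C\int_{\D_{1/4}}|f'|\,d^2z\le C\ell,\qquad
\rho^{-7/4}b_1^2\le C\int_{\D_{1/4}}|\sigma|^{-7/4}|\sigma'|^2d^2z\le Cq .
\]
If $b_1\le a_1$, then \eqref{crude} gives $Q\ge-C\ell$. If $a_1\le b_1$, then
Lemma \ref{U}(iii) gives $\Xi_\sigma\ge-C\rho^{-7/4}b_1^2\,d^2z$ on $\D_{1/8}$,
so $Q\ge-Cq$.
\end{proof}

\begin{lemma}\label{global}
There is $c'\ge0$ such that $G_f(\theta_1)+c'S_f\ge U(\sigma(0))-C$ whenever
$\sigma(\overline\D)\subset E^*$.
\end{lemma}

\begin{proof}
We write the Green function $\Lambda(z)=\log(1/|z|)$ as a superposition of Green
functions of small hyperbolic discs. Put
\[
\phi_a(y)=\frac{y+a}{1+\bar ay},\quad
\Delta(a,z)=\Big|\frac{z-a}{1-\bar az}\Big|,\quad
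\Lambda_{a,r}(z)=\log^+\frac r{\Delta(a,z)},\quad
d\lambda(a)=\frac{d^2a}{(1-|a|^2)^2}.
\]
The mean of $\Lambda(\phi_z(y))$ over $|y|=t$ is
$-\log\max(t,|z|)=\Lambda(z)-\Lambda_{0,t}(z)$. The measure $\lambda$ is
M\"obius invariant. So for any measurable $\psi\ge0$, the substitution
$a=\phi_z(y)$ gives
\begin{equation}\label{conv}
\int_\D\psi(\Delta(a,z))\Lambda(a)\,d\lambda(a)
=\int_\D\psi(|y|)\big(\Lambda(z)-\Lambda_{0,|y|}(z)\big)\,d\lambda(y)
\le\Lambda(z)\int_\D\psi(|y|)\,d\lambda(y).
\end{equation}
Take $\psi(t)=\log^+\frac1{8t}$ and put $c_1=\int\Lambda_{0,1/8}\,d\lambda$. The
equality in \eqref{conv} becomes
\[
c_1\Lambda=\int\Lambda_{a,1/8}\,\Lambda(a)\,d\lambda(a)
+\int\Lambda_{0,|y|}\,\Lambda_{0,1/8}(y)\,d\lambda(y).
\]
Thus $\Lambda=\int\Lambda_{a,r}\,d\mu(a,r)$ for a positive measure $\mu$ on
$\D\times(0,\frac18]$ whose first marginal is
$c_1^{-1}\Lambda\,\lambda+\delta_0$.

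Next, $|\nabla\Lambda_{a,1/2}(z)|$ is at most $\Delta(a,z)^{-1}(1-|z|^2)^{-1}$,
and it vanishes where $\Delta(a,z)>\frac12$. Also
$\Lambda(z)/(1-|z|^2)\le1/|z|$. Use the inequality in \eqref{conv} with
$\psi(t)=\log^+\frac1{2t}$ and with $\psi(t)=t^{-1}\mathbf 1_{t<1/2}$. Adding the
contribution of $\delta_0$, we get
\begin{equation}\label{kern}
\int\Lambda_{a,1/2}(z)\,d\mu\le C\Lambda(z),\qquad
\int|\nabla\Lambda_{a,1/2}(z)|\,d\mu\le\frac C{|z|}.
\end{equation}

By conformal invariance, Lemma \ref{local} for the disc $\sigma\circ\phi_a$ reads
\[
\int\Lambda_{a,r}\,\Xi_\sigma\ge-C\int|\nabla\Lambda_{a,1/2}|\,|f'|\,d^2z
-C\int\Lambda_{a,1/2}\,dd^c|\sigma|^{1/4}.
\]
Integrate this against $\mu$. Fubini's theorem applies because $\Xi_\sigma$ is
bounded on $\overline\D$. By \eqref{kern}, Jensen's formula and $|\sigma|\le1$,
\[
\int_\D\Lambda\,\Xi_\sigma\ge-CS_f-C\int_\D\Lambda\,dd^c|\sigma|^{1/4}
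\ge-CS_f-C .
\]
The left side equals $\oint U\circ\sigma-U(\sigma(0))+G_f(\theta_1)$. Since
$U\le\log2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atten}]
Let $\delta=\eps/C_1$ and suppose $\nu(x)<\delta$. Then
$\sup_{B(x,\rho)}u\ge\delta\log\rho-C_x$ for all $\rho\le\rho_1$, where $C_x$
denotes constants that may depend on $x$. By Lemma \ref{U}(i),
\[
U(\xi)\ge\eps\log|\xi|-C_x\qquad\text{for }\xi\in E^*\text{ with }\pi(\xi)=x.
\]
Let $f$ be any disc centred at $x$. The bundle $f^*\cH^{-1}$ is trivial near
$\overline\D$, so $f$ has a nowhere vanishing lift $\sigma_0$ to $E$. The
function $\log|\sigma_0|$ is real analytic on $\T$, so it agrees there with the
real part of a function $h$ holomorphic near $\overline\D$. The lift
$\sigma=\rho_1e^{-h}\sigma_0$ has $|\sigma|=\rho_1$ on $\T$. By the maximum
principle, $\sigma(\overline\D)\subset E^*$. By Jensen's formula,
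$\log|\sigma(0)|=\log\rho_1-G_f(\omega)$. Lemma \ref{global} now gives
\[
G_f(\theta+\eps\omega)+c'S_f\ge-\eps\,G_f(\omega)-C_x .
\]
Hence $u_{\theta+2\eps\omega,c'}(x)\ge-C_x$.
\end{proof}

This completes the proofs of Theorems \ref{B} and \ref{A}.

\end{document}
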